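\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\1}{\mathbf 1}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ent}{\operatorname{Ent}}
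\newcommand{\br}{\operatorname{Br}}
\newcommand{\bin}{\operatorname{Bin}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trel}{T_{\mathrm{rel}}}
\newcommand{\tcol}{T_{\mathrm{col}}}
\newcommand{\tcut}{T_{\mathrm{cut}}}
\newcommand{\lmeet}{\lambda_{\mathrm{meet}}}

\begin{document}

\title[CBSEP on every graph and at every density]{Relaxation time and logarithmic Sobolev constant of CBSEP on every graph and at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constants, the relaxation time and the logarithmic Sobolev constant of the coalescing and branching simple symmetric exclusion process on every finite connected weighted graph and at every density $p\in(0,1)$. The relaxation time is comparable to the sum of two time scales, one describing collisions of two random walks and the other the effective resistance of cuts. The logarithmic Sobolev constant is an explicit function of the relaxation times at the densities $q\ge p$. This sharpens the main theorem of Hartarsky, Martinelli and Toninelli and closes the logarithmic gap in each of their examples. On vertex-transitive graphs both quantities can be read off the return probability of a single random walk.
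\end{abstract}

\maketitle

\section{Introduction}

The coalescing and branching simple symmetric exclusion process (CBSEP) is a system of random walks which merge on contact and give birth on neighbouring vertices. It goes back to Schwartz \cite{Sch}, who used it as a dual of the biased voter model. Its long-time behaviour on $\mathbb Z^d$ was described by Bramson and Griffeath \cite{BG}. The quantitative theory on general finite graphs is due to Hartarsky, Martinelli and Toninelli \cite{HMT}. It is an ingredient of their sharp threshold for the FA-$2$f kinetically constrained model \cite{HMT2} (see also the monograph \cite{HT}).

The aim of \cite{HMT} was to find tight bounds on the relaxation time $\trel$ and on the logarithmic Sobolev constant $\alpha$. Here we prove upper and lower bounds on both which match up to universal constants, with no assumption on the graph or on the density (Theorem \ref{thm:main}). We then evaluate them in several cases (Corollaries \ref{cor:general} and \ref{cor:transitive}).

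\subsection{The CBSEP model}\label{sec:model}
Let $G=(V,E)$ be a finite connected graph with $n\ge2$ vertices and edge rates $c_e>0$. The setting of \cite{HMT} is that of \emph{unit rates}, $c_e=1$. A configuration $\omega\subset V$ is the set of occupied vertices, and $\Omega_+$ is the set of non-empty configurations. For $p\in(0,1)$ let $\pi$ be the product Bernoulli($p$) measure and $\mu=\pi(\cdot\mid\Omega_+)$. In CBSEP each edge $e$ carrying at least one particle is resampled at rate $c_e$ from $\pi$, conditioned on $e$ still carrying a particle. The chain is irreducible on $\Omega_+$ and reversible w.r.t.\ $\mu$. We denote its generator by $\cL$ and its Dirichlet form by $\cD(f)=-\mu(f\cL f)$.

All initial conditions can be coupled as follows. Along each oriented edge $(x,y)$, \emph{walk arrows} appear at rate $\nu c_{xy}$, where $\nu=(1-p)/(2-p)\le1/2$, and \emph{branching arrows} appear at rate $c_{xy}p/(2-p)$. A walk arrow moves the particle at $x$, if there is one, to $y$. A branching arrow copies it to $y$. Particles on the same vertex merge. This coupling preserves inclusion. By following walk arrows only, one sees that CBSEP contains a system of coalescing random walks.

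We often use the parameter
\[a=-\log(1-p).\]
With this choice, $\pi$ is the law of the support of a Poisson process of intensity $a$ on $V$.

\subsection{Previous bounds}
For unit rates and $p\to0$, Theorem 1 of \cite{HMT} gives
\begin{equation}\label{eq:old}
\trel\le Cn\max_y\bar\cR_y,\qquad
\alpha^{-1}\le C\max\Big(\frac{d_{\rm avg}d_{\max}^2}{d_{\min}^2}T^{\rm rw}_{\rm mix}\log n,\ n|\log p|\max_y\bar\cR_y\Big).
\end{equation}
Here $\bar\cR_y$ is the mean effective resistance between $y$ and a uniform vertex, $T^{\rm rw}_{\rm mix}$ is the mixing time of the lazy walk, and $d_{\min},d_{\rm avg},d_{\max}$ are the minimal, average and maximal degrees. For $p=O(1/n)$ the same theorem bounds $\trel$ from below by a multiple of the mean meeting time of two walks, and $\alpha^{-1}$ by the same quantity times $1+|\log(np)|$. It also gives $\trel=O(1)$ and $\alpha^{-1}=O(n)$ at fixed density, and lower bounds in terms of $d_{\rm avg}$.

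At $p=\Theta(1/n)$ these bounds identify the order of $\trel$ on tori, hypercubes, regular trees and random regular graphs. In each case they leave a factor $\log n$ undetermined in $\alpha^{-1}$. For other graphs or densities the gaps can be polynomial. Bounds of the form $\trel=O(p^{-1}\log(1/p))$ in two dimensions appear in \cite{HMT2,HMT3}. The first term in the maximum in \eqref{eq:old} comes from the mean-field comparison for the exclusion process of Alon and Kozma \cite{AK}, recently refined by Hermon, Kozma and Salez \cite{HKS}. Our proof does not pass through the exclusion process.

\subsection{Approach}
Both upper bounds come from revealing the particles gradually, under a measure tilted by the square of a function. This is the Poisson--F\"ollmer process of Klartag and Lehec \cite{KL} (see also \cite{ALS}), which is close to the localisation schemes of Chen and Eldan \cite{CE}. As in the pinning arguments of \cite{Mon,RT}, increments of convex functionals control two-point correlations. We combine this with an inequality for two walks, which forces such correlations to exist wherever the conditional density is far from both $0$ and $p$. For the relaxation time we apply the procedure to the slowest eigenfunction. It is written in a form in which the empty and the equilibrium states play symmetric roles; for related transformations see \cite{SL,JMS}.

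\section{Preliminaries}

Throughout, $c$ and $C$ are positive universal constants whose value may vary, and $x\asymp y$ means $cy\le x\le Cy$. The norm $\|\cdot\|$ is the $\ell^2$ norm for the counting measure.

\subsection{Relaxation time and logarithmic Sobolev constant}
The quantities $\trel$ and $\alpha^{-1}$ are the best constants in
\[\var_\mu(f)\le\trel\,\cD(f),\qquad \ent_\mu(f^2):=\mu\big(f^2\log(f^2/\mu(f^2))\big)\le\alpha^{-1}\cD(f).\]
We use three classical facts. First, with $\mu_*=\min_{\omega}\mu(\omega)$, we have \cite{DS}
\begin{equation}\label{eq:DS}
2\trel\le\alpha^{-1}\le(2+\log(1/\mu_*))\trel.
\end{equation}
Second, Rothaus' lemma \cite{Ro} states that
\begin{equation}\label{eq:Rothaus}
\ent_\mu(f^2)\le\ent_\mu\big((f-\mu(f))^2\big)+2\var_\mu(f).
\end{equation}
Third, for $\cA\subsetneq\Omega_+$ let $\lambda_0(\cA)$ be the minimum of $\cD(f)/\mu(f^2)$ over $f$ supported in $\cA$. It is also the exponential decay rate of the probability of staying in $\cA$, maximised over the starting point. By Jensen's inequality (see \cite{GMT}),
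\begin{equation}\label{eq:FK}
\alpha^{-1}\ge\log(1/\mu(\cA))/\lambda_0(\cA).
\end{equation}

\subsection{Collision time and cut time}
Let $P_t$ be the heat kernel of the walk crossing each edge $e$ at rate $c_e$, and let
\[\cE(g)=\sum_{\{x,y\}\in E}c_{xy}|g(x)-g(y)|^2.\]
For $u:V^N\to\bbR$ let $\cE_N(u)$ be the energy for $N$ independent walks. For instance, $\cE_2(u)=\sum_y\cE(u(\cdot,y))+\sum_x\cE(u(x,\cdot))$. These energies do not increase under composition with a $1$-Lipschitz map. The energy of a maximum is at most the sum of the energies. The truncations of a function to intervals with disjoint interiors have total energy at most that of the function. We write $\lmeet$ for the minimum of $\cE_2(u)/\|u\|^2$ over $u$ vanishing on the diagonal.

The link with CBSEP is the identity
\begin{equation}\label{eq:form}
\pi(\Omega_+)\cD(f)=\tanh(a/2)\,\pi\big[\cE\big(f(\omega\cup\{\cdot\})\big)\big],\qquad \tanh(a/2)=\frac p{2-p},
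\end{equation}
which is an exact form of the computation in \cite[Proposition 4.6]{HMT}. Indeed, given the configuration outside an edge $e$, that edge contributes to both sides the amount
\[\frac{c_e\,p}{2-p}\Big[(1-p)^2(f_{10}-f_{01})^2+p(1-p)\big((f_{10}-f_{11})^2+(f_{01}-f_{11})^2\big)\Big].\]

Let $0<m\le n/2$. For $u:V^2\to\bbR$ put $u_\Delta(x)=u(x,x)$. The \emph{collision time} $\tcol(m)$ is the smallest $t\ge0$ such that
\begin{equation}\label{eq:col}
\|u_\Delta\|^2\le t\,\cE(u_\Delta)+\frac1m\big(\|u\|^2+t\,\cE_2(u)\big)\qquad\text{for all }u:V^2\to\bbR.
\end{equation}
It vanishes for $m\le1$. Informally, it is the time a walk needs to meet one of a family of independent walks of density $1/m$.

For disjoint non-empty $A,B\subset V$, the effective resistance $\cR(A,B)$ is the inverse of the minimum of $\cE(h)$ over $h$ equal to $1$ on $A$ and to $0$ on $B$. The minimiser takes values in $[0,1]$ and is called the \emph{potential}. Call a triple $(k,A,B)$ \emph{admissible} if $k>0$, $A\cap B=\varnothing$, $|A|,|B|\ge k$ and $|V\setminus(A\cup B)|\le k/2$. The \emph{cut time} is
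\[\tcut(m)=\max\{k\,\cR(A,B):\ (k,A,B)\text{ admissible},\ k\le m\}.\]
Both times are non-decreasing in $m$. We set
\[\cT(m)=\tcol(m)+\tcut(m).\]

\begin{rem}\label{rem:matrix}
The matrix $W_t(x,y)=\int_0^\infty e^{-s}P_{st}(x,y)^2ds$ is the restriction to the diagonal of the resolvent of two walks. Hence the minimum of $\|u\|^2+t\cE_2(u)$ given $u_\Delta=g$ is $\langle g,W_t^{-1}g\rangle$. So \eqref{eq:col} is the $n\times n$ matrix inequality $\|g\|^2\le t\cE(g)+m^{-1}\langle g,W_t^{-1}g\rangle$.
\end{rem}

We shall need a weighted version of \eqref{eq:col}, whose proof is in the Appendix. For $h\ge0$ let
\[\cE^h(v)=\sum_{\{x,y\}\in E}c_{xy}h(x)h(y)|v(x)-v(y)|^2.\]

\begin{lem}\label{lem:local}
Let $0<M\le n/2$ and $t=\tcol(M)$. Let $h_1,h_2:V\to[0,1]$ and $w:V^2\to[0,1]$ satisfy $w(x,x)=1$ whenever $h_1(x)h_2(x)>0$. Then
\[\|h_1h_2\|^2\le C\Big(t\cE(h_1)+t\cE(h_2)+\frac{\sF+t\sB}M\Big),\]
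where
\begin{align*}
\sF&=\sum_{x,y}h_1(x)^2h_2(y)^2w(x,y)^2,\\
\sB&=\sum_yh_2(y)^2\cE^{h_1}(w(\cdot,y))+\sum_xh_1(x)^2\cE^{h_2}(w(x,\cdot)).
\end{align*}
\end{lem}

\subsection{The Poisson--F\"ollmer process}\label{sec:PF}
Let $I$ be a set of one or two colours, $X=V\times I$ and $b>0$. Under $\bbP$, the points of $X$ receive arrivals according to independent Poisson processes of rate $b$ on $[0,1]$. Let $\eta_s\subset X$ be the set of points with an arrival by time $s$. Given $\psi:2^X\to\bbR$ with $\bbE[\psi(\eta_1)^2]=1$, let $\bbQ=\psi(\eta_1)^2\,\bbP$, and write $\bbQ[\cdot]$ for the corresponding expectation. For $s<1$ define
\[Z_s(\zeta)=\bbE[\psi(\zeta\cup\eta_{1-s})^2],\quad r_s(x)=\frac{Z_s(\eta_s\cup\{x\})}{Z_s(\eta_s)},\quad J_s(x,y)=\Big(\frac{Z_s(\eta_s\cup\{x,y\})}{Z_s(\eta_s)r_s(x)r_s(y)}\Big)^{1/2},\]
with $J_s(x,y)=1$ if $r_s(x)r_s(y)=0$. Note that $J_s$ is symmetric. We usually omit the index $s$. We put $r^y=r\,J(\cdot,y)^2$ and, for $i\in I$, $\theta_i=\sqrt{r(\cdot,i)}$, which is a function on $V$.

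The Bregman divergence of a convex function $\Phi$ is
\[\br_\Phi(r',r)=\Phi(r')-\Phi(r)-\langle\nabla\Phi(r),r'-r\rangle\ge0.\]
A coordinate of $r$ which vanishes does so at all later times. It is therefore enough below that $\Phi$ be $C^1$ on each open face of $[0,\infty)^X$.

\begin{lem}\label{lem:PF}
Under $\bbQ$, arrivals at $y$ have rate $b\,r_s(y)$ and $(r_s)_{s<1}$ is a martingale. Moreover:
\begin{enumerate}[label=(\roman*)]
\item For convex $\Phi$, $s<s'<1$ and any event $H$ determined by time $s$,
\[\bbQ\big[\1_H(\Phi(r_{s'})-\Phi(r_s))\big]=b\int_s^{s'}\bbQ\Big[\1_H\sum_{y\in X}r(y)\br_\Phi(r^y,r)\Big].\]
\item $\bbE[\psi(\eta_1)^2\log\psi(\eta_1)^2]=b\int_0^1\bbQ\big[\sum_{x\in X}(r\log r-r+1)(x)\big]ds$.
\item For $i\in I$ let $\mathsf e=\bbE\big[\cE\big(\psi(\eta_1\cup\{(\cdot,i)\})\big)\big]$. Then $\bbQ[\cE(\theta_i)]\le\mathsf e$ at all times, and
\[b\int_0^1\bbQ\Big[\sum_{y\in X}r(y)\,\cE^{\theta_i}\big(J((\cdot,i),y)\big)\Big]ds\le\mathsf e.\]
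\end{enumerate}
\end{lem}

\begin{proof}
The measure $\bbQ$ is the Doob transform of $\bbP$ by $Z$, which gives the rates. An arrival at $y$ changes $r$ into $r^y$ and adds $\log r(y)$ to $\log Z_s(\eta_s)$. Since $\partial_sZ_s(\zeta)=-b\sum_y(Z_s(\zeta\cup\{y\})-Z_s(\zeta))$, between arrivals we have
\[\partial_s r=-b\sum_yr(y)(r^y-r),\qquad\partial_s\log Z_s(\eta_s)=-b\sum_y(r(y)-1).\]
The state space is finite and the rates are bounded away from $s=1$. Dynkin's formula thus gives the martingale property, (i) and, letting $s\to1$, (ii).

By the triangle inequality in $L^2$, $\bbQ[\cE(\theta_i)]=\bbE\big[\cE\big(Z_s(\eta_s\cup\{(\cdot,i)\})^{1/2}\big)\big]\le\mathsf e$. The convex function $(\sqrt{r(x)}-\sqrt{r(x')})^2$ has Bregman divergence $\sqrt{r(x)r(x')}\,(J(x,y)-J(x',y))^2$ at $(r^y,r)$. Hence (i) with $\Phi(r)=\cE(\theta_i)$ gives the rest of (iii).
\end{proof}

\section{Main results}

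\begin{mainthm}\label{thm:main}
Consider CBSEP with parameter $p\in(0,1)$ on a finite connected graph with $n\ge2$ vertices and arbitrary positive edge rates. Let $m=\min(1/p,n/2)$. Then, with universal constants,
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $\displaystyle\trel\asymp\cT(m)$,
\item\label{it:b} $\displaystyle\alpha^{-1}\asymp n\log\Big(\frac1{1-p}\Big)\cT(m)+\sup_{1\le k\le m}\log\Big(\frac e{pk}\Big)\cT(k)$.
\end{enumerate}
\end{mainthm}

In view of \ref{it:a}, part \ref{it:b} can also be written as
\[\alpha^{-1}(p)\asymp n\log\Big(\frac1{1-p}\Big)\trel(p)+\sup_{p\le q<1}\log\Big(\frac{eq}p\Big)\trel(q).\]

Let $\cR_{\max}$ be the largest effective resistance between two vertices. Let $\kappa$ be the smallest total rate of the edges leaving a set $\xi\ne\varnothing,V$.

\begin{cor}\label{cor:general}
In the setting of Theorem \ref{thm:main}:
\begin{enumerate}[label=(\arabic*)]
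\item if $p\le1/2$, then $\trel\le C\min(n,1/p)\cR_{\max}$ and $\alpha^{-1}\le Cn\cR_{\max}\log(e+\frac1{np})$;
\item if $p\le1/n$, then $\trel\asymp1/\lmeet$;
\item if $p\ge1/2$, then $\trel\asymp1/\kappa$ and $\alpha^{-1}\asymp n|\log(1-p)|/\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly $\tcut(k)\le k\cR_{\max}$. Average the bound $u(x,x)^2\le2u(y,x)^2+2\cR_{\max}\cE(u(\cdot,x))$ over $y$ and sum over $x$. This gives $\tcol(k)\le2k\cR_{\max}$. Since $k\log(e/(pk))$ increases for $k\le1/p$, (1) follows. The claims on $\trel$ in (2) and (3) follow from Lemma \ref{lem:dual} below. The last claim then follows from Theorem \ref{thm:main}.
\end{proof}

Since $\cR_{\max}\le2\max_y\bar\cR_y$, part (1) removes the mixing time term from \eqref{eq:old} and replaces $|\log p|$ by $\log(e+1/(np))$. At $p=\Theta(1/n)$ it matches all the lower bounds in \cite[Corollary 3.1]{HMT}. In that regime $\alpha^{-1}$ is therefore of order $n/\log n$ on the hypercube, $n\log n$ on regular trees and, with high probability, $n$ on random regular graphs. For transitive graphs we get an explicit answer throughout the range $p\le1/2$.

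\begin{cor}\label{cor:transitive}
Let $G$ be vertex-transitive with unit rates and $n\ge4$, let $o\in V$, and let $p\le1/2$. Put $m=\min(1/p,n/2)$ and define $t_m$ by $\int_0^\infty e^{-s}P_{st_m}(o,o)\,ds=1/m$. Then
\[\trel\asymp t_m,\qquad\alpha^{-1}\asymp\Big(np+\log\Big(e+\frac1{np}\Big)\Big)t_m.\]
On the $d$-dimensional torus, up to constants depending on $d$,
\[t_m\text{ is of order }\begin{cases}m^2&d=1,\\ m\log m&d=2,\\ m&d\ge3.\end{cases}\]
\end{cor}

\begin{proof}
Let $R(t)=\int_0^\infty e^{-s}P_{st}(o,o)ds$ and let $D$ be the degree. Then $R$ decreases from $1$ to $1/n$, $tR(t)$ increases, and $R(t)\ge1/(1+tD)$. Fix $2\le k\le m$, so that $t_k\ge k/(2D)$. As $R(t)$ is the diagonal entry of the resolvent, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sup}
\|g\|_\infty^2\le k^{-1}\big(\|g\|^2+t_k\cE(g)\big).
\end{equation}
Applying this to each $u(\cdot,x)$ yields $\tcol(k)\le t_k$. Since $W_t\1=R(2t)\1$, Remark \ref{rem:matrix} with $g=\1$ yields $\tcol(k)\ge t_k/2$.

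Let $(k',A,B)$ be admissible with $k'\le k$, let $h$ be the potential and let $g=\min(h,1-h)$. As $|\supp g|\le k/2$, \eqref{eq:sup} gives $\|g\|_\infty^2\le2t_k\cE(h)/k$. If $\|g\|_\infty\ge1/3$, then $k\cR(A,B)\le18t_k$. Otherwise $h$ drops by at least $1/3$ along each edge leaving $\{h>1/2\}$. A connected transitive graph has edge connectivity $D$ \cite[Lemma 3.3.3]{GR}, so $k\cR(A,B)\le9k/D\le18t_k$ again.

Thus $\cT(k)\asymp t_k\le(k/m)t_m$, and Theorem \ref{thm:main} applies. For the torus use the standard bounds $c_d(1+s)^{-d/2}\le P_s(o,o)\le1/n+C_d(1+s)^{-d/2}$.
\end{proof}

\begin{ex}
Neither term of $\cT$ can be dropped. On the star with unit rates $\tcut(m)\le2$, while the indicator of the diagonal shows that $\tcol(m)\ge(m-1)/4$. Now take two cliques of size $n/2$ joined by one edge, and $m\le n/4$. Then $\tcut(m)\ge m$. The proof of Corollary \ref{cor:general}, with $y$ averaged over the clique of $x$, gives $\tcol(m)\le Cm/n$.
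\end{ex}

\section{Relaxation time---Proof of Theorem \ref{thm:main}\ref{it:a}}

In this section the density varies. We write $\gamma_a=1/\trel$ for the spectral gap at $p=1-e^{-a}$.

\subsection{Duality}
For $\xi\subset V$ let $\varphi_\xi(\omega)=e^{-a|\xi|/2}\1_{\{\omega\subset\xi\}}$, and let $\cN=2^V\setminus\{\varnothing,V\}$. We let $\cL$ act on functions on all of $2^V$, the empty configuration being isolated.

\begin{lem}\label{lem:dual}
Let $\chi(a)=1-\cos(\pi/n)/\cosh(a/2)$, so that $\chi(a)\asymp\min(1,a+1/n)^2$.
\begin{enumerate}[label=(\roman*)]
\item The gap $\gamma_a$ is non-decreasing in $a$, and $\gamma_a/\chi(a)$ is non-increasing. Moreover $\gamma_a\to\lmeet/2$ as $a\to0$, and $\gamma_a\to\kappa$ as $a\to\infty$.
\item There is a function $f=\sum_{\xi\subset V}\sigma(\xi)\varphi_\xi$ with $\cL f=-\gamma_af$, $f(\varnothing)=0$ and $\pi(f^2)=1$, such that $\sigma(\xi)=\sigma(V\setminus\xi)$ for all $\xi$ and $\sigma\ge0$ on $\cN$.
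\end{enumerate}
\end{lem}

\begin{proof}
The indicator of $\{\omega\subset\xi\}$ can only change at an update of an edge $\{x,y\}$ with $x\in\xi$ and $y\notin\xi$. Its mean after such an update is $(1-\nu)\1_{\{\omega\subset\xi\setminus\{x\}\}}+\nu\1_{\{\omega\subset\xi\cup\{y\}\}}$. With $z=\cosh(a/2)$ we have $\nu=e^{-a/2}/(2z)$ and $1-\nu=e^{a/2}/(2z)$. Hence
\[\cL\varphi_\xi=\sum_{x\in\xi,\,y\notin\xi}c_{xy}\Big(\frac{\varphi_{\xi\setminus\{x\}}+\varphi_{\xi\cup\{y\}}}{2z}-\varphi_\xi\Big)=:\frac1z\sum_{\xi'}Q(\xi,\xi')\varphi_{\xi'}-\partial(\xi)\varphi_\xi,\]
where $\partial(\xi)$ is the total rate of the edges leaving $\xi$, and $Q\ge0$ does not depend on $a$. The $\varphi_\xi$ form a basis, being triangular for inclusion, and $\cL\varphi_\varnothing=\cL\varphi_V=0$. So the non-zero eigenvalues of $\cL$ are those of $Q/z-\partial$ restricted to $\cN$, and $-\gamma_a$ is the Perron eigenvalue of this matrix. This proves that $\gamma_a$ is non-decreasing and tends to $\kappa$.

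At $z=1$ the matrix generates the voter model with copying rates $c_e/2$, killed at consensus. By duality with coalescing walks, its survival probability is at most the sum over $x,y$ of the probabilities that walks with rates $c_e/2$ started at $x,y$ have not met. From a uniform random initial set, it is at least half of each of these probabilities. This gives the limit $\lmeet/2$.

For $z\in\bbR$ let $-\Gamma(z)$ be the Perron eigenvalue of $Q-z\partial$ on $\cN$. By the Feynman--Kac formula for the voter model and H\"older's inequality, $\Gamma$ is concave. It vanishes at $z_0=\cos(\pi/n)$, where $\sin(\pi|\xi|/n)$ is a positive null vector. Thus $\Gamma(z)/(z-z_0)$ is non-increasing for $z>z_0$. Since $\Gamma(z)=z\gamma_a$ at $z=\cosh(a/2)$, this ratio is $\gamma_a/\chi(a)$.

For (ii), take a non-negative left Perron vector $\sigma$ on $\cN$, symmetrised under complementation. Then $f_0=\sum_{\cN}\sigma(\xi)\varphi_\xi$ satisfies $\cL f_0=-\gamma_af_0+\beta(\varphi_\varnothing+\varphi_V)$ for some $\beta$. Set $\sigma(\varnothing)=\sigma(V)=-\beta/\gamma_a$ and normalise. Finally $f(\varnothing)=0$ because $\cL f(\varnothing)=0$.
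\end{proof}

Put $\lambda_a=a\gamma_a/\tanh(a/2)$. Since $a/\tanh(a/2)\le C\max(1,a)$, part (i) implies
\begin{equation}\label{eq:doubling}
\lambda_a\le C(aM)^2\gamma_{1/M}\qquad\text{if }1\le M\le n/2\text{ and }aM\ge1.
\end{equation}
It also implies that $\gamma_a\asymp\gamma_{a'}$ whenever $\chi(a)\asymp\chi(a')$. In the setting of the theorem this gives $\trel\asymp1/\gamma_{1/m}$. It remains to prove that, for all $1\le m\le n/2$,
\begin{align}
1/\gamma_{1/m}&\le C\,\cT(m),\label{eq:upper}\\
1/\gamma_{1/m}&\ge c\,\cT(m).\label{eq:lower}
\end{align}
The proof of \eqref{eq:upper} uses \eqref{eq:lower}, which is established independently in Section \ref{sec:rel:lower}.

\subsection{Upper bound---Proof of \eqref{eq:upper}}\label{sec:rel:upper}
For now $a>0$ is arbitrary, and $f,\sigma$ are as in Lemma \ref{lem:dual}(ii). Let $N$ be the number of points, with multiplicity, of a Poisson process of intensity $a$ on $V$ whose law is tilted by $f^2$ of its support. Note that $N\ge1$. We will show that a small $N$ forces a large collision time and that a large $N$ forces a large cut time.

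We use the process of Section \ref{sec:PF} with colours $I=\{0,1\}$ and $b=a/2$. Viewing a subset of $X$ as a pair $(S_0,S_1)$ of subsets of $V$, set
\[\psi(S_0,S_1)=e^{-an/4}\sum_{\xi\subset V}\sigma(\xi)\1_{\{S_0\cap\xi=\varnothing,\ S_1\subset\xi\}}.\]
This function is symmetric in the two colours. If $\Pi$ is the support of a Poisson process of intensity $a/2$ on $V$, then for all $S,S'\subset V$
\begin{equation}\label{eq:isometry}
\bbE[\psi(\Pi,S)\psi(\Pi,S')]=\bbE[f(S\cup\Pi)f(S'\cup\Pi)].
\end{equation}
Indeed, both sides equal $\sum_{\xi\supset S,\,\xi'\supset S'}\sigma(\xi)\sigma(\xi')e^{-a(n+|\xi\cup\xi'|)/2}$.

It follows that $\bbE[\psi(\eta_1)^2]=\pi(f^2)=1$. By \eqref{eq:form}, Lemma \ref{lem:PF}(iii) holds with $\mathsf e=\lambda_a/a$ for both colours. Also by \eqref{eq:isometry}, the arrivals of a given colour are distributed under $\bbQ$ as a $\frac12$-thinning of the tilted Poisson process, with independent uniform times. Therefore
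\begin{equation}\label{eq:thin}
\text{the number of arrivals of one colour in a time interval of length $\ell$ is }\bin(N,\ell/2).
\end{equation}

Next, $\psi(\zeta)=\psi(\zeta\cup\{(x,0)\})+\psi(\zeta\cup\{(x,1)\})$ for all $\zeta\subset X$ and $x\in V$. If $\zeta$ contains both colours, then $\xi=\varnothing$ and $\xi=V$ do not contribute, so both terms are non-negative. Consequently, as soon as $\eta_s$ contains both colours,
\begin{equation}\label{eq:theta}
\theta_0+\theta_1\ge1\qquad\text{and}\qquad\tfrac12\le\theta_0^2+\theta_1^2\le1.
\end{equation}
Let $H$ be the event that $\eta_{1/4}$ contains both colours. The key estimate says that by time $1/2$ all but $O(1/a)$ vertices have essentially chosen a colour.

\begin{prop}\label{prop:interface}
There is a universal $C_1\ge1$ such that, at time $s=1/2$,
\[a\,\bbQ\big[\1_H\|\min(\theta_0,\theta_1)\|^2\big]\le C_1.\]
\end{prop}

\begin{proof}
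The function $\Psi(r_0,r_1)=r_0r_1/(r_0+r_1)$ is concave and lies between $\frac12\min(r_0,r_1)$ and $\min(r_0,r_1)$. A direct computation gives
\begin{equation}\label{eq:breg}
\br_{-\Psi}(r',r)=(r_0'+r_1')\Big(\frac{r_0'}{r_0'+r_1'}-\frac{r_0}{r_0+r_1}\Big)^2.
\end{equation}
For $1/4\le s<1$ let
\[\cI(s)=a\,\bbQ\Big[\1_H\sum_x\Psi\big(r_s(x,0),r_s(x,1)\big)\Big].\]
It is non-increasing by Lemma \ref{lem:PF}(i), and at most $an/4$ by \eqref{eq:theta}. We must show that $\cI(1/2)\le C$.

Let $1\le L\le an/2$, $M=L/a$ and $t=\tcol(M)$. Then
\begin{equation}\label{eq:tlambda}
t\lambda_a\le CL^2.
\end{equation}
For $M\ge1$ this follows from \eqref{eq:lower} and \eqref{eq:doubling}, and for $M<1$ we have $t=0$. On $H$ we apply Lemma \ref{lem:local} with
\[h_1=(\theta_0-\tfrac14)_+,\qquad h_2=\theta_1,\qquad w(x,y)=\big(1-2J((x,0),(y,1))\big)_+.\]
Its hypothesis holds because $\psi$ vanishes on sets containing both $(x,0)$ and $(x,1)$. We estimate the terms in turn.

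At each vertex $\max(\theta_0,\theta_1)\ge1/2$, and where $\theta_0\ge1/2$ we have $\Psi\le\theta_1^2\le16(h_1h_2)^2$. By colour symmetry,
\[\cI(s)\le32a\,\bbQ[\1_H\|h_1h_2\|^2].\]
Since $h_1\le\theta_0$ and $w$ is a $2$-Lipschitz function of $J$, Lemma \ref{lem:PF}(iii) gives
\[a\,\bbQ[\cE(h_1)+\cE(h_2)]\le2\lambda_a,\qquad a^2\int_{1/4}^1\bbQ[\1_H\sB]\,ds\le C\lambda_a.\]

To bound $\sF$, suppose that $h_1(x)h_2(y)w(x,y)>0$. Let $r_i=r(x,i)$, and let $r'_i$ be its value after an arrival at $(y,1)$. Then $r_0>1/16$ and $r_0'\le r_0/4$. By \eqref{eq:theta}, $r_0/(r_0+r_1)\ge r_0$, while $r_0'/(r_0'+r_1')\le r_0/2$. So \eqref{eq:breg} is at least $2^{-11}$. The pair $(x,y)$ contributes at most $r(y,1)$ to $\sF$. Lemma \ref{lem:PF}(i) therefore yields
\[a^2\int_s^{s'}\bbQ[\1_H\sF]\le C\big(\cI(s)-\cI(s')\big)\le C\,\cI(s).\]

Now multiply the conclusion of Lemma \ref{lem:local} by $a\1_H$, take expectations and integrate over $[s,s+\delta]\subset[1/4,1)$. Using \eqref{eq:tlambda} and $aM=L$, we obtain
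\[\delta\,\cI(s+\delta)\le C\big(\delta L^2+\cI(s)/L+L\big).\]
If $\cI(s)\ge1$, then $L=\cI(s)^{1/3}$ is allowed. With $\delta=\cI(s)^{-1/6}$ we get $\cI(s+\delta)\le C\,\cI(s)^{5/6}$. This is at most $\cI(s)/2$ when $\cI(s)\ge C_0$, for a large universal $C_0$.

Start from $s=1/4$ and repeat this step until $\cI<C_0$. Since $\cI$ is at least halved at each step, the time used never exceeds $C_0^{-1/6}\sum_{j\ge0}2^{-j/6}$. This is at most $1/4$ if $C_0$ is large. Hence $\cI(1/2)\le C_0$.
\end{proof}

We can now prove \eqref{eq:upper}. Choose a universal integer $k_0$ such that $\bin(k_0,1/8)$ is at most $700C_1$ with probability at most $1/25$. Set
\[K=\max\big(72C_1,\,50(k_0+1)\big),\qquad a=K/m.\]
By \eqref{eq:doubling}, $\lambda_a\le C\gamma_{1/m}$. So it suffices to show that $\lambda_a\cT(m)\ge c$.

\smallskip
\emph{Case 1: $N\le k_0$ with probability at least $1/25$.} Put $f_j(x_1,\dots,x_j)=f(\{x_1,\dots,x_j\})$ and
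\[v_j=e^{-an}\frac{a^j}{j!}\|f_j\|^2,\qquad d_j=e^{-an}\frac{a^j}{j!}\cE_j(f_j).\]
Then $(v_j)_{j\ge1}$ is the law of $N$, and $\sum_jd_j=\lambda_a$ by \eqref{eq:form}. The function $u=f_{j+1}(\cdot,\cdot,x_2,\dots,x_j)$ has diagonal $f_j(\cdot,x_2,\dots,x_j)$. Apply \eqref{eq:col} to it with $t=\tcol(m)$ and sum over $x_2,\dots,x_j$. This gives
\[v_j\le\frac{td_j}j+\frac{(j+1)v_{j+1}+2td_{j+1}}K.\]
Summing over $j\le k_0$ we find $\frac1{25}\le2t\lambda_a+\frac1{50}$. Thus $\lambda_a\tcol(m)\ge1/100$.

\smallskip
\emph{Case 2: $N\le k_0$ with probability less than $1/25$.} All quantities are now evaluated at time $1/2$. By \eqref{eq:thin}, $\bbQ(H^c)\le4/25$. Let $N_i$ be the number of arrivals of colour $i$ after time $1/2$. As $r$ is a martingale, the conditional mean of $N_i$ is $a\|\theta_i\|^2/4$. Markov's inequality and \eqref{eq:thin} give
\[\bbQ\big(a\|\theta_i\|^2<112C_1\big)\le\bbQ(N_i\le700C_1)+\tfrac1{25}\le\tfrac3{25}.\]
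We also apply Markov's inequality to Proposition \ref{prop:interface} and to $a\,\bbQ[\cE(\theta_1)]\le\lambda_a$. Since $\frac{10}{25}+\frac14+\frac14<1$, there is a realisation in $H$ with
\[a\|\theta_0\|^2,\ a\|\theta_1\|^2\ge112C_1,\qquad a\|\min(\theta_0,\theta_1)\|^2\le4C_1,\qquad a\,\cE(\theta_1)\le4\lambda_a.\]

Let $A=\{\theta_0\le1/3\}$ and $B=\{\theta_1\le1/3\}$. By \eqref{eq:theta}, $\theta_1\ge2/3$ on $A$. Hence $A\cap B=\varnothing$ and
\[1/\cR(A,B)\le9\cE(\theta_1)\le36\lambda_a/a.\]
Outside $A\cup B$ we have $\min(\theta_0,\theta_1)>1/3$, so $a|V\setminus(A\cup B)|\le36C_1$. Since $\theta_1\le1$ everywhere and $\theta_1=\min(\theta_0,\theta_1)$ on $B$, we get $a|A|\ge(112-36-4)C_1=72C_1$. The same holds for $B$. So $(k,A,B)$ is admissible for $k=72C_1/a\le m$, and $\lambda_a\tcut(m)\ge2C_1$. This proves \eqref{eq:upper}.

\subsection{Lower bound---Proof of \eqref{eq:lower}}\label{sec:rel:lower}
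We begin with the cut time. Let $(k,A,B)$ be admissible with $k\le m$, and let $h$ be the potential. Take $a=1/k$ and $f(\omega)=\min_{x\in\omega}h(x)$. The function $f(\omega\cup\{\cdot\})$ is a truncation of $h$, and it vanishes if $\omega$ meets $B$. By \eqref{eq:form},
\[\pi(\Omega_+)\cD(f)\le\frac{e^{-a|B|}}{2k\,\cR(A,B)}.\]
On the other hand, $f=1$ if $\omega\subset A$ and $f=0$ if $\omega$ meets $B$. Thus
\[\pi(\Omega_+)\var_\mu(f)\ge\pi(\varnothing\ne\omega\subset A)\,\mu(\omega\cap B\ne\varnothing)\ge e^{-a|B|-1/2}(1-e^{-1})^2.\]
Therefore $k\cR(A,B)\le C/\gamma_{1/k}\le C/\gamma_{1/m}$.

For the collision time we use the equilibrium density $\bar p=\mu(x\in\omega)=p/(1-(1-p)^n)$. It satisfies
\begin{equation}\label{eq:pbar}
\max(p,1/n)\le\bar p\le p+1/n.
\end{equation}

\begin{lem}\label{lem:trap}
For every $p\in(0,1)$ we have $\tcol(1/(2\bar p))\le2\trel$.
\end{lem}

\begin{proof}
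Use the coupling of Section \ref{sec:model}. Let $\omega_t$ and $\omega_t'$ start from $\omega\in\Omega_+$ and $\omega\cup\{x\}$, where $x\notin\omega$. Let $Y_t$ follow the walk arrows from $x$, and let $\tau$ be the first time when $Y_t\in\omega_t$. Until $\tau$, the walk and $\omega_t$ use arrows with distinct tails, so they evolve independently. Since $\omega_t'\supset\omega_t\cup\{Y_t\}$,
\[\bbP(\tau>t)\le\bbE|\omega'_t|-\bbE|\omega_t|=O(e^{-t/\trel})\qquad\text{as }t\to\infty.\]
So the product chain killed on $\{x\in\omega\}$ has Dirichlet eigenvalue at least $1/\trel$. In other words, if $U(x,\omega)=0$ whenever $x\in\omega$, then
\begin{equation}\label{eq:killed}
\sum_x\mu\big(U(x,\cdot)^2\big)\le\trel\Big(\nu\,\mu\big[\cE(U(\cdot,\omega))\big]+\sum_x\cD(U(x,\cdot))\Big).
\end{equation}

In \eqref{eq:col} we may assume that $u\ge0$. Put $u^*(x,\omega)=\max_{y\in\omega}u(x,y)$ and $U=(u_\Delta-u^*)_+$. Then
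\begin{gather*}
\sum_x\mu\big(u^*(x,\cdot)^2\big)\le\bar p\|u\|^2,\qquad
\mu\big[\cE(u^*(\cdot,\omega))\big]\le\bar p\sum_y\cE(u(\cdot,y)),\\
\cD(u^*(x,\cdot))\le\bar p\,\cE(u(x,\cdot)).
\end{gather*}
The last bound follows from \eqref{eq:form}, because $u^*(x,\omega\cup\{\cdot\})$ is a truncation of $u(x,\cdot)$. As $\nu\le1/2$, the bracket in \eqref{eq:killed} is at most $\cE(u_\Delta)+\bar p\,\cE_2(u)$. Finally $u_\Delta\le U+u^*$, so
\[\|u_\Delta\|^2\le2\trel\big(\cE(u_\Delta)+\bar p\,\cE_2(u)\big)+2\bar p\|u\|^2.\qedhere\]
\end{proof}

For $1\le m<n/2$ choose $p$ with $\bar p=1/(2m)$. By \eqref{eq:pbar}, $p\le1/2$ and $a+1/n\asymp1/m$. Lemmas \ref{lem:trap} and \ref{lem:dual}(i) then give $\tcol(m)\le C/\gamma_{1/m}$. The case $m=n/2$ follows by passing to the limit in \eqref{eq:col} (it is trivial if $n=2$). This proves \eqref{eq:lower} and Theorem \ref{thm:main}\ref{it:a}.

\section{Logarithmic Sobolev constant---Proof of Theorem \ref{thm:main}\ref{it:b}}

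From now on $p$ is fixed, $a=-\log(1-p)$, $m=\min(1/p,n/2)$ and
\[\cS=\sup_{1\le k\le m}\log\Big(\frac e{pk}\Big)\cT(k).\]
By part \ref{it:a}, we have to show that $\alpha^{-1}\asymp na\,\trel+\cS$.

\subsection{Upper bound}
If $p>1/2$, then $\mu_*\ge e^{-na}$ and \eqref{eq:DS} suffices. Assume that $p\le1/2$. Put $\bar a=\max(a,1/n)$ and $\ell=\log(e\bar a/a)$, so that $1\le\ell\le\log(e/(pm))$.

\begin{prop}\label{prop:defective}
For all $f:\Omega_+\to\bbR$,
\[\ent_\mu(f^2)\le C\cS\,\cD(f)+C(na+\ell)\mu(f^2).\]
\end{prop}

Applying this to $f-\mu(f)$ and using \eqref{eq:Rothaus}, we get $\alpha^{-1}\le C\cS+C(na+\ell)\trel$. Since $\ell\,\trel\le C\cS$, this is the required bound.

\begin{proof}
Set $f(\varnothing)=0$ and normalise so that $\pi(f^2)=1$. Then
\begin{equation}\label{eq:entpi}
\ent_\mu(f^2)/\mu(f^2)=\pi(f^2\log f^2)+\log\pi(\Omega_+).
\end{equation}
By \eqref{eq:form}, $\sD:=a\,\pi[\cE(f(\omega\cup\{\cdot\}))]\asymp\cD(f)/\mu(f^2)$. As $n\bar a\ell\le na+\ell$, it is enough to prove that
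\begin{equation}\label{eq:goal}
\pi(f^2\log f^2)\le C(\cS\sD+n\bar a\ell).
\end{equation}

Use the process of Section \ref{sec:PF} with one colour, $b=a$ and $\psi=f$. Let $\rho=ar$ and $\bar N=\bbQ[\sum_x\rho(x)]$, which is finite and does not depend on time. For $j\ge1$ define
\[q_j=4^j\bar a,\qquad M_j=2^{-j}/\bar a,\qquad t_j=\tcol(M_j),\qquad y_j=q_j\int_0^1\bbQ\big[|\{\rho\ge4q_j\}|\big]ds.\]
We have $M_j\le m$ and $\log(e/(pM_j))\ge j\log2+\ell$. Also $t_j=0$ if $M_j<1$. Hence
\begin{equation}\label{eq:tj}
(j+\ell)t_j\le C\cS.
\end{equation}

Fix $j$ and write $q=q_j$. We apply Lemma \ref{lem:local} with $M=M_j$ and
\[h_1=h_2=h=\min\big(1,(\sqrt{\rho/q}-1)_+\big),\qquad w=\min\big(1,(3-4J)_+\big).\]
If $h(x)>0$, then $J(x,x)^2=1/r(x)\le a/q\le1/4$, so $w(x,x)=1$ as required. Moreover $\|h^2\|^2\ge|\{\rho\ge4q\}|$.

Up to an additive constant, $\sqrt q\,h$ is the truncation of $\sqrt\rho$ to $[\sqrt{q_j},\sqrt{q_{j+1}}]$. By Lemma \ref{lem:PF}(iii), the numbers $e_j=q\int_0^1\bbQ[\cE(h)]ds$ therefore satisfy $\sum_je_j\le\sD$. Since $h\le\sqrt{\rho/q}$, the same lemma gives
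\[\int_0^1\bbQ[\sB]\,ds\le32\sD/q^2.\]

To bound $\sF$, consider the convex $C^1$ function $\Phi(\rho)=(\sqrt\rho-\sqrt q/2)_+^2$, which lies in $[0,\rho]$. If $h(x)w(x,y)>0$, then $\rho(x)>q$, and an arrival at $y$ multiplies $\rho(x)$ by at most $9/16$. The corresponding Bregman divergence is thus at least
\[\br_\Phi\big(\tfrac9{16}\rho(x),\rho(x)\big)=\tfrac1{32}\sqrt{q\rho(x)}\ge q/32.\]
The pair $(x,y)$ contributes at most $\rho(y)/q$ to $\sF$. Lemma \ref{lem:PF}(i), applied to $\sum_x\Phi(\rho(x))$, gives
\[\int_0^1\bbQ[\sF]\,ds\le32\bar N/q^2.\]

Since $q_jM_j=2^j$, Lemma \ref{lem:local} now yields $y_j\le C\big(t_je_j+2^{-j}(\bar N+t_j\sD)\big)$. Together with \eqref{eq:tj} this implies, for all $i\ge1$,
\begin{equation}\label{eq:sums}
\sum_{j\ge i}y_j\le C\big(\cS\sD/\ell+2^{-i}\bar N\big),\qquad\sum_{j\ge1}jy_j\le C(\cS\sD+\bar N).
\end{equation}
Splitting according to the value of $\rho$, we have $\bar N\le nq_{i+1}+16\sum_{j\ge i}y_j$. For a large universal $i$ the term $2^{-i}\bar N$ is absorbed, and so $\bar N\le C(n\bar a+\cS\sD/\ell)$. Finally, by Lemma \ref{lem:PF}(ii),
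\[\pi(f^2\log f^2)\le na+\int_0^1\bbQ\Big[\sum_x\rho(x)\log\frac{\rho(x)}a\Big]ds\le na+\bar N\log\frac{q_2}a+C\sum_{j\ge1}jy_j.\]
Since $\log(q_2/a)\le C\ell$, \eqref{eq:goal} follows from \eqref{eq:sums}.
\end{proof}

\subsection{Lower bound}
As $\log(e/(pk))=\log(e/(pm))+\log(m/k)$, it suffices to prove the three bounds
\begin{align}
\alpha^{-1}&\ge c\,na\,\trel,\label{eq:l1}\\
\alpha^{-1}&\ge c\log(e/(pm))\,\trel,\label{eq:l2}\\
\alpha^{-1}&\ge c\log(m/k)\,\cT(k)\qquad(1\le k\le m).\label{eq:l3}
\end{align}

\begin{proof}[Proof of \eqref{eq:l1}]
By \eqref{eq:DS} we may assume that $na$ is large. Consider the eigenfunction $f$ and the two-colour process of Section \ref{sec:rel:upper}, with the present value of $a$. Count the arrivals of each colour in each half of $[0,1]$.

If $\eta_{1/2}$ misses a colour, one of these four counts is zero. Otherwise, by \eqref{eq:theta}, the conditional mean of the total number of arrivals after time $1/2$ is at most $na/4$. That number is then at most $3na/8$ with conditional probability at least $1/3$. So with probability at least $1/3$ one of the four counts is at most $3na/16$. By \eqref{eq:thin}, the event $\{\bin(N,1/4)\le3na/16\}$ has probability at least $1/12$.

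Without the tilt by $f^2$, the variable $\bin(N,1/4)$ would be Poisson with mean $na/4$, and the same event would have probability at most $e^{-cna}$. The data processing inequality gives $\pi(f^2\log f^2)\ge cna/12-\log2$. By \eqref{eq:entpi}, $\ent_\mu(f^2)\ge c\,na\,\mu(f^2)=c\,na\,\trel\cD(f)$.
\end{proof}

For the other two bounds we use the coalescing walks contained in CBSEP, as in the proof of \cite[Theorem 1(d)]{HMT}. Let $g\not\equiv0$ be a function on $V$. Let $F\not\equiv0$ be a function on $V^N$ vanishing whenever two coordinates agree, where $N\ge2$ is now a fixed integer. Comparing survival probabilities gives
\begin{equation}\label{eq:walks}
\lambda_0(\omega\cap\supp g\ne\varnothing)\le\frac{\cE(g)}{\|g\|^2},\qquad\lambda_0(|\omega|\ge N)\le\frac{\cE_N(F)}{\|F\|^2}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:l2}]
If $np\ge1$, then $pm\ge1/2$ and \eqref{eq:DS} suffices. If $np<1$, then $\mu(|\omega|\ge2)\le\binom n2p\bar p\le np$. By \eqref{eq:walks} and Lemma \ref{lem:dual}(i), $\lambda_0(|\omega|\ge2)\le\lmeet\le2/\trel$. Now combine \eqref{eq:FK} and \eqref{eq:DS}.
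\end{proof}

\begin{proof}[Proof of \eqref{eq:l3}]
Let $L=m/k$. Since $\cT(k)\le C\trel$, by \eqref{eq:DS} and \eqref{eq:l1} we may assume that $L$ exceeds a large universal constant and that $np\le\log L$. Then $n/m\le\log L$. Also $\bar p\le2/m$ by \eqref{eq:pbar}. So a set of at most $40k\sqrt L$ vertices meets $\omega$ with $\mu$-probability at most $80/\sqrt L$. By \eqref{eq:FK} and \eqref{eq:walks}, we get $\alpha^{-1}\ge ct\log L$ whenever there is $g\not\equiv0$ with
\begin{equation}\label{eq:small}
|\supp g|\le40k\sqrt L,\qquad t\,\cE(g)\le40\|g\|^2.
\end{equation}

\emph{Cut time.} Let $(k',A,B)$ be admissible with $k'\le k$ and $|A|\le|B|$, and let $t=k'\cR(A,B)$. If $|A|<k\sqrt L$, the potential satisfies \eqref{eq:small}. Otherwise $(k\sqrt L,A,B)$ is admissible and $k\sqrt L\le m$. In that case $\alpha^{-1}\ge c\cT(m)\ge ct\sqrt L$.

\emph{Collision time.} Let $0<t<\tcol(k)$, and let $u\ge0$ violate \eqref{eq:col} with $k$ in place of $m$. Put $g=u_\Delta$. We first flatten $g$ by dyadic truncation, as in \cite{BCLS}. For $j\in\mathbb Z$ let $u_j=\min(2^j,(u-2^j)_+)$ and $g_j=(u_j)_\Delta$. Then $\sum_j4^j|\supp g_j|\le\frac43\|g\|^2$ and $\sum_j\|g_j\|^2\ge\|g\|^2/16$. Therefore
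\[\sum_j\Big(t\cE(g_j)+\frac{\|u_j\|^2+t\cE_2(u_j)}k+4^j|\supp g_j|\Big)\le\frac73\|g\|^2\le40\sum_j\|g_j\|^2.\]
For some $j$ with $g_j\not\equiv0$, the $j$-th term on the left is at most $40\|g_j\|^2$. Replace $u$ by $2^{-j}u_j$. We then have $0\le g\le1$ and, with $v=\|g\|^2>0$,
\[t\cE(g)\le40v,\qquad\|u\|^2+t\cE_2(u)\le40kv,\qquad|\supp g|\le40v.\]
If $v\le k\sqrt L$, then \eqref{eq:small} holds and we are done.

Otherwise let $N=\lceil L^{1/5}\rceil$, so that $N^2k/v\le1/80$ for large $L$. On $V^N$ define
\[F_0=\prod_ig(x_i),\qquad F_1=\max_{i<j}u(x_i,x_j)\prod_{l\ne i,j}g(x_l),\qquad F=(F_0-F_1)_+.\]
As $u_\Delta=g\ge g^2$, the function $F$ vanishes when two coordinates agree. We have $\|F_0\|^2=v^N$ and $t\cE_N(F_0)\le40Nv^N$. Bounding the maximum by a sum,
\[\|F_1\|^2\le20N^2kv^{N-1}\le v^N/4,\qquad t\cE_N(F_1)\le20N^2kv^{N-1}(1+40N)\le CNv^N.\]
Hence $\|F\|^2\ge v^N/4$, and \eqref{eq:walks} gives $\lambda_0(|\omega|\ge N)\le CN/t$. On the other hand,
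\[\mu(|\omega|\ge N)\le\binom nN\bar p^{\,N}\le\Big(\frac{2e\log L}N\Big)^N\le L^{-N/6}.\]
By \eqref{eq:FK}, $\alpha^{-1}\ge ct\log L$. This proves \eqref{eq:l3} and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\appendix
\section*{Appendix: Proof of Lemma \ref{lem:local}}

We use the following product rule. Let $h\ge0$, and let $v$ be a function on $V$ with values in a Euclidean space such that $|v|\le\Lambda$ on $\supp h$. Then
\begin{equation}\label{eq:product}
\cE(hv)\le2\Lambda^2\cE(h)+2\cE^h(v).
\end{equation}
To see this, take an edge with $h(x)\ge h(y)$, write
\[h(x)v(x)-h(y)v(y)=(h(x)-h(y))v(x)+h(y)(v(x)-v(y)),\]
and note that $h(y)^2\le h(x)h(y)$.

The idea is to discard the rows and columns of $w$ with large norm. Let
\[\ell_1(x)=M^{-1/2}\|h_2\,w(x,\cdot)\|,\qquad\ell_2(y)=M^{-1/2}\|h_1\,w(\cdot,y)\|,\qquad g_i=h_i(1-\ell_i)_+.\]
Then $\|h_i-g_i\|^2\le\|h_i\ell_i\|^2=\sF/M$. By the triangle inequality $\cE^{h_i}(\ell_i)\le\sB/M$. So \eqref{eq:product} gives
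\[\cE(g_i)\le2\cE(h_i)+2\sB/M.\]

Now set $u(x,y)=g_1(x)g_2(y)w(x,y)$. We have $\|u\|^2\le\sF$ and $u_\Delta=g_1g_2$, whence $\cE(u_\Delta)\le2\cE(g_1)+2\cE(g_2)$. The vector $v(x)=g_2\,w(x,\cdot)\in\bbR^V$ has norm at most $\sqrt M$ for $x\in\supp g_1$. Apply \eqref{eq:product} to $g_1v$, and argue in the same way for the second variable. This gives
\[\cE_2(u)\le2M\big(\cE(g_1)+\cE(g_2)\big)+2\sB.\]
Inserting these bounds in \eqref{eq:col}, with $M$ in place of $m$, we obtain
\[\|g_1g_2\|^2\le C\Big(t\cE(h_1)+t\cE(h_2)+\frac{\sF+t\sB}M\Big).\]
The lemma follows, because $h_1h_2\le g_1g_2+(h_1-g_1)+(h_2-g_2)$.\qed

\end{document}
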